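\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\FTW}{F_{\textnormal{TW}}}

\begin{document}

\title{A short proof of universality for last-passage percolation close to the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodineau and Martin proved that, for i.i.d.\ weights with a finite $p$th moment,
the last-passage time to $(n,\lfloor n^a\rfloor)$ has Tracy-Widom fluctuations
whenever $0<a<\frac67(\frac12-\frac1p)$. Their proof rests on the strong
approximation theorem of Koml\'os, Major and Tusn\'ady. We prove their result,
for the same range of $a$, without that theorem. We embed each weight in a
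Brownian motion of its own, and rotate these Brownian motions by an adapted
orthogonal matrix. The only estimate of a distribution that this requires is
Chernoff's bound for the binomial law.
\end{abstract}

\section{Introduction}

Planar growth models in the KPZ class are believed to have fluctuations that do
not depend on the details of the randomness. Most of the evidence comes from
exactly solvable examples, and there are few regimes in which one can treat a
general distribution.

One such regime occurs in \textit{directed last-passage percolation}. Attach
i.i.d.\ weights $\omega_i^{(r)}$ to the sites $(i,r)$, $i\geq0$, $r\geq1$, and put
\[
T(n,k)=\max_{\pi}\sum_{(i,r)\in\pi}\omega_i^{(r)},
\]
where $\pi$ runs over the paths from $(0,1)$ to $(n,k)$ with steps $(1,0)$ and
$(0,1)$. For exponential or geometric weights and $k$ proportional to $n$,
Johansson \cite{Joh} showed that the fluctuations of $T(n,k)$ follow the GUE
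Tracy-Widom law $\FTW$. When $k$ is a small power of $n$, the same law appears
for general weights. This is the theorem of Bodineau and Martin \cite{BM}, of
which we give a new proof.

\begin{theorem}\label{main}
Let the weights have mean $\mu$, variance $\sigma^2>0$ and a finite $p$th
absolute moment, where $p>2$. If $0<a<\frac67\left(\frac12-\frac1p\right)$, then
as $n\to\infty$,
\begin{equation}\label{limit}
\frac{T(n,\lfloor n^a\rfloor)-n\mu-2\sigma n^{\frac{1+a}2}}
{\sigma n^{\frac12-\frac a6}}\to\FTW
\end{equation}
in distribution. When every moment is finite, this covers all $0<a<3/7$.
\end{theorem}

The range of $a$ has a simple explanation. Suppose that the partial sums along
each row stay within about $n^{1/p}$ of a Brownian motion. Then $T$ is within
about $n^{a+1/p}$ of its Brownian analogue, which is exactly solvable and
fluctuates on the scale $n^{1/2-a/6}$. The hypothesis says that the first
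quantity is smaller than the second.

The difficulty is to produce such Brownian motions. In \cite{BM}, as earlier in
the work of Glynn and Whitt \cite{GW}, they are supplied by the theorems of
Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT,Major}, whose proofs are long and
delicate. The later proofs of the KMT theorem in \cite{Cha,Kri,BG} treat the
simple random walk or a class of discrete step distributions. Baik and Suidan
\cite{BS} instead embed the weights of a row one after another in a single
Brownian motion. This is elementary, but it gives an error of about $n^{1/4}$
even for bounded weights, and so reaches only $a<3/14$. The Lindeberg-type
argument of Suidan \cite{Sui} also stops short of $3/7$.

Our proof runs the embeddings simultaneously, each in a different Brownian
motion. At any time, the sum over a block of weights then has a variance rate
equal to the number of embeddings in the block that are still running. This
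number is binomial, so its square root is within $O(1)$ of a deterministic
quantity, however long the block is. Eldan, Mikulincer and Zhai \cite{EMZ} used
simultaneous embeddings, and this comparison of square roots, to couple a single
sum with a Gaussian variable. What we add is an adapted rotation which makes the
comparison for all dyadic blocks at once, with independent Gaussian variables.
The dyadic decomposition itself goes back to L\'evy's construction of Brownian
motion and is also the framework of \cite{KMT}.

Section \ref{fluct} states the coupling and deduces Theorem \ref{main} from it;
this deduction follows \cite{BM}. The coupling is built in Section
\ref{coupling}, and Section \ref{further} contains two remarks. Apart from the
limit law for the Brownian model, which every proof mentioned above also relies
on in some form, we use only textbook facts about Brownian motion.

\section{Fluctuations of the passage time}\label{fluct}

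Let $W^{(r)}$, $r\geq1$, be independent standard Brownian motions, and let
$S^{(r)}_j=\sum_{i=0}^{j-1}\omega^{(r)}_i$. The Brownian passage time and the
discrete one are
\begin{equation}\label{LT}
L(n,k)=\sup_u\sum_{r=1}^k\Big[W^{(r)}_{u_r}-W^{(r)}_{u_{r-1}}\Big],
\qquad
T(n,k)=\sup_u\sum_{r=1}^k\Big[S^{(r)}_{\lfloor u_r\rfloor+1}
-S^{(r)}_{\lfloor u_{r-1}\rfloor}\Big],
\end{equation}
with both suprema taken over real $0=u_0\leq u_1\leq\dots\leq u_k=n$.

By \cite{Bar,GTW}, $L(1,k)$ is distributed as the top eigenvalue of a
$k\times k$ GUE matrix, and so by \cite{TW},
$k^{1/6}\big(L(1,k)-2\sqrt k\big)\to\FTW$ in distribution as $k\to\infty$.
Now take $k=\lfloor n^a\rfloor$ with $a>0$. Since $L(n,k)$ has the law of
$\sqrt n\,L(1,k)$, and $0\leq n^{(1+a)/2}-\sqrt{nk}\leq n^{1/2-a/2}$, we get
\begin{equation}\label{brownian}
\frac{L(n,k)-2n^{\frac{1+a}2}}{n^{\frac12-\frac a6}}\to\FTW
\end{equation}
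in distribution.

From now on, $C$ denotes a constant that depends only on $p$ and the weight
distribution, and may change from line to line. The following estimate is proved
in the next section.

\begin{proposition}\label{prop}
Fix a distribution with mean $0$, variance $1$ and a finite $p$th absolute
moment, $p>2$. For each $N=2^m$, $m\geq1$, one can construct i.i.d.\ variables
$\omega_0,\dots,\omega_{N-1}$ with this distribution, together with a standard
Brownian motion $(W_t)_{0\leq t\leq N}$, so that the sums
$S_j=\sum_{i=0}^{j-1}\omega_i$ satisfy
\[
\EE\max_{0\leq j\leq N}|S_j-W_j|\leq CN^{1/p}(\log N)^2.
\]
\end{proposition}

\noindent\textit{Proof of Theorem \ref{main}}:

Write $k=\lfloor n^a\rfloor$. Every path has $n+k$ sites, so standardizing the
weights turns $T$ into $(T-(n+k)\mu)/\sigma$. As $a<3/7$, we have
$k=o(n^{1/2-a/6})$. It is therefore enough to treat $\mu=0$, $\sigma=1$.

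Let $N$ be the power of $2$ with $n<N\leq2n$, and use an independent copy of the
coupling in Proposition \ref{prop} for each of the $k$ rows. For a given row, set
\[
V=\max_{0\leq j\leq N}|S_j-W_j|,\qquad
R=\max_{0\leq j<N}\ \sup_{s,t\in[j,j+1]}|W_s-W_t|.
\]
Bounding the maximum in $R^p$ by a sum gives $\EE R^p\leq CN$, whence
$\EE R\leq CN^{1/p}$. For $u\in[0,n]$, both $S_{\lfloor u\rfloor}$ and
$S_{\lfloor u\rfloor+1}$ lie within $V+R$ of $W_u$. Comparing the two sums in
(\ref{LT}) term by term, we obtain
\[
\EE|T(n,k)-L(n,k)|\leq2k\,\EE(V+R)\leq Cn^{a+1/p}(\log n)^2.
\]
The hypothesis on $a$ is equivalent to $a+\frac1p<\frac12-\frac a6$, so the
right side is $o(n^{1/2-a/6})$. Thus (\ref{limit}) follows from
(\ref{brownian}). $\hfill\square$

\section{Construction of the coupling}\label{coupling}

We use Skorokhod's embedding theorem in the following form
\cite[Section 37]{Bil}. If $\omega$ has mean $0$ and variance $1$, then a
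standard Brownian motion $b$ has a stopping time $\tau$ such that $b_\tau$ has
the law of $\omega$ and $\EE\tau=1$. The martingale $b_{t\wedge\tau}$ is then
bounded in $L^2$, and the Burkholder-Davis-Gundy and Doob inequalities give
$\EE\tau^{p/2}\leq C\,\EE|\omega|^p$. Hence $q(t)=\PP(\tau\geq t)$ satisfies
\begin{equation}\label{q}
\int_0^\infty q(t)\,dt=1,\qquad q(t)\leq Ct^{-p/2}.
\end{equation}
These inequalities, and the other stochastic calculus below, are in
\cite[Chapter IV]{RY}.

By a \textit{block} we mean $\Lambda=\{0,\dots,N-1\}$ or one of the intervals
obtained from it by repeated halving. There are $2N-1$ blocks. The $N-1$ blocks
$I$ with $|I|\geq2$ have a left half $I'$ and a right half $I''$.

\medskip
\noindent\textit{Proof of Proposition \ref{prop}}:

\smallskip
\noindent\textit{Step 1: the weights.}
Take independent copies $(b^i,\tau_i)$, $i\in\Lambda$, of $(b,\tau)$, and define
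$\omega_i=b^i_{\tau_i}$. Then $B=(b^i)_{i\in\Lambda}$ is a Brownian motion in
$\RR^N$. Call $i$ \textit{active} at time $t$ if $\tau_i\geq t$. Let
$x_I(t)\in\{0,1\}^N$ be the indicator vector of the active sites in the block
$I$, and let $K_I(t)$ be their number. Then
\begin{equation}\label{omega}
\omega(I):=\sum_{i\in I}\omega_i=\int_0^\infty x_I(t)\cdot dB_t,
\end{equation}
and $K_I(t)$ is binomial with mean $|I|q(t)$. All errors will be controlled by
\[
\Delta(t)=\max_I\Big|\sqrt{K_I(t)}-\sqrt{|I|q(t)}\Big|.
\]

If $K$ is binomial with mean $\kappa>0$, then $\EE z^K\leq e^{\kappa(z-1)}$ for
all $z>0$. Given $y>0$, take $z=\sqrt{y/\kappa}$. Markov's inequality bounds
$\PP(K\geq y)$ for $y\geq\kappa$, and $\PP(K\leq y)$ for $y\leq\kappa$, by
\[
z^{-y}e^{\kappa(z-1)}\leq e^{y(1/z-1)+\kappa(z-1)}=e^{-(\sqrt y-\sqrt\kappa)^2}
\]
(a form of Chernoff's bound found in \cite{Oka}). A union bound over the blocks
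gives $\PP(\Delta(t)^2>s)\leq4Ne^{-s}$, and so $\EE\Delta(t)^2\leq1+\log(4N)$.
We also have $\Delta(t)^2\leq K_\Lambda(t)+Nq(t)$, and so
$\EE\Delta(t)^2\leq2Nq(t)$. Using the first bound for $t\leq N^{2/p}$, and the
second with (\ref{q}) for $t>N^{2/p}$, we find
\begin{equation}\label{Delta}
\EE\int_0^\infty\Delta(t)^2\,dt\leq CN^{2/p}\log N.
\end{equation}

\smallskip
\noindent\textit{Step 2: the Brownian motion.}
For each $t$, which we now omit from the notation, we build an orthonormal basis
of $\RR^N$. Start from the coordinate vectors $e_{\{i\}}$, and work upwards
through the blocks. At a block $I$ with $|I|\geq2$, replace the pair
$e_{I'},e_{I''}$ by
\[
e_I=\alpha e_{I'}+\beta e_{I''},\qquad f_I=\beta e_{I'}-\alpha e_{I''},
\qquad\text{where }
(\alpha,\beta)=\frac{\big(\sqrt{K_{I'}},\sqrt{K_{I''}}\big)}{\sqrt{K_I}};
\]
take $(\alpha,\beta)=(1,0)$ if $K_I=0$. Since $\alpha^2+\beta^2=1$, each
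replacement preserves orthonormality. We end with an orthonormal basis
consisting of $e_\Lambda$ and the $N-1$ vectors $f_I$. (It is an unbalanced Haar
basis, in the sense of \cite{GS}, for the active sites.) By induction on $|I|$,
\begin{equation}\label{x}
x_I=\sqrt{K_I}\,e_I.
\end{equation}

The basis is a function of the active set, so it is predictable. By L\'evy's
characterization, the $N$ processes $\int_0^t e_\Lambda\cdot dB$ and
$\int_0^t f_I\cdot dB$ are independent standard Brownian motions. As $q$ is
deterministic and has integral $1$, the variables
\[
\xi=\int_0^\infty\sqrt q\;e_\Lambda\cdot dB,\qquad
\xi_I=\int_0^\infty\sqrt q\;f_I\cdot dB\quad(|I|\geq2)
\]
are independent standard Gaussians. Let $g\in\RR^N$ have these as its coordinates
in the ordinary Haar basis. That is, with $g(I)=\sum_{i\in I}g_i$,
\begin{equation}\label{g}
g(\Lambda)=\sqrt N\,\xi,\qquad g(I')-g(I'')=\sqrt{|I|}\,\xi_I.
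\end{equation}
That basis is orthonormal and deterministic, so the $g_i$ are again independent
standard Gaussians. Put $W_j=\sum_{i=0}^{j-1}g_i$, and interpolate between the
integers with independent Brownian bridges. Then $W$ is a standard Brownian
motion.

\smallskip
\noindent\textit{Step 3: the error.}
Let $D(I)=\omega(I)-g(I)$. By (\ref{omega}), (\ref{x}) and (\ref{g}),
\begin{align*}
D(\Lambda)&=\int_0^\infty\big(\sqrt{K_\Lambda}-\sqrt{Nq}\big)\,e_\Lambda\cdot dB,\\
D(I')-D(I'')&=\int_0^\infty
\big(\sqrt{K_{I'}}\,e_{I'}-\sqrt{K_{I''}}\,e_{I''}-\sqrt{|I|q}\,f_I\big)\cdot dB.
\end{align*}
The first integrand has norm at most $\Delta$. Since
$\sqrt{K_I}\,f_I=\sqrt{K_{I''}}\,e_{I'}-\sqrt{K_{I'}}\,e_{I''}$, the second equals
\[
\big(\sqrt{K_{I'}}-\sqrt{K_{I''}}\big)(e_{I'}+e_{I''})
+\big(\sqrt{K_I}-\sqrt{|I|q}\big)f_I .
\]
As $|I'|=|I''|$, its norm is at most $2\sqrt2\,\Delta+\Delta\leq4\Delta$.

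Let $M$ be the largest absolute value of these $N$ stochastic integrals. Each of
them has quadratic variation at most $Q=16\int_0^\infty\Delta^2\,dt$. If $Y$ is
one of them and $\lambda>0$, the exponential supermartingale therefore gives
$\EE e^{\pm\lambda Y-\lambda^2Q/2}\leq1$. Summing these $2N$ bounds and applying
Jensen's inequality,
\[
\lambda\,\EE M-\tfrac12\lambda^2\,\EE Q
\leq\log\EE e^{\lambda M-\lambda^2Q/2}\leq\log(2N).
\]
With $\lambda=N^{-1/p}$ and (\ref{Delta}), this yields
$\EE M\leq CN^{1/p}\log N$.

Finally, set $D_j=S_j-W_j$, so that $D_0=0$ and $|D_N|=|D(\Lambda)|\leq M$. For a
block $I=\{j-h,\dots,j+h-1\}$ we have
\[
D_j=\tfrac12\big(D_{j-h}+D_{j+h}\big)+\tfrac12\big(D(I')-D(I'')\big).
\]
So each of the $m$ rounds of halving raises the largest $|D_j|$ found so far by
at most $M/2$. Hence $\max_j|D_j|\leq(1+m/2)M$, and taking expectations completes
the proof. $\hfill\square$

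\section{Further remarks}\label{further}

\subsection{Comparison with the KMT construction}

The construction in \cite{KMT} couples $\omega(I')-\omega(I'')$ with a Gaussian
variable by a quantile transform, conditionally on $\omega(I)$. It needs sharp
asymptotics for these conditional laws, and further arguments to deal with
non-smooth and heavy-tailed distributions. In Section \ref{coupling} nothing is
conditioned, smoothed or truncated. The Gaussian variables are independent
because the integrands are orthogonal, and the weight distribution enters only
through (\ref{q}). The price is the factor $(\log N)^2$, so Proposition
\ref{prop} does not recover the sharp KMT rate. Theorem \ref{main} is unaffected,
because its condition on $a$ is a strict inequality.

\subsection{Larger values of $a$}

Adding $1$ to every weight shifts the left side of (\ref{limit}) by
$\lfloor n^a\rfloor/(\sigma n^{1/2-a/6})$, which does not tend to $0$ when
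$a\geq3/7$. For such $a$, (\ref{limit}) cannot hold for both sets of weights. A
general statement in that range would need a different centering, and we do not
address it here.

\end{document}
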